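\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newcommand{\lo}{\underline{\sigma}}
\newcommand{\hi}{\overline{\sigma}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A Central Limit Theorem, Loss Aversion\\ and Odd Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the central limit theorem of Chen, Epstein
and Zhang, which concerns a rectangular set of measures with conditional
variances in a fixed interval, and a loss averse utility index. When gains
and losses are measured in suitable units the index becomes an odd function,
and the theorem reduces to one Taylor expansion based on the ordinary heat
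equation. Neither the transition density of oscillating Brownian motion nor
any theory of nonlinear expectations is needed. The proof also dispenses with
smoothness of the index. For smooth indices and bounded third moments it gives
an error of order $n^{-1/2}$.
\end{abstract}

\section{Introduction}

A decision-maker pulls one of several arms at each of $n$ stages. The arms all
have mean zero, but their variances range from $\lo^2$ to $\hi^2$. She
evaluates her total payoff, divided by $\sqrt n$, by a utility index $\varphi$
that is concave above a reference point and convex below it. How well can she
do when $n$ is large? Chen, Epstein and Zhang (2022), henceforth CEZ, answer
this question with a central limit theorem (CLT) for sets of measures, their
Theorem 3.3.\footnote{Results of CEZ are numbered as in the version of May 15,
2022.} For a class of loss averse indices, maximum expected utility converges
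to the expectation of $\varphi$ at the time 1 value of an oscillating Brownian
motion.

Our purpose is to prove that CLT more simply, with no additional hypotheses.
In outline, the argument is this.

\begin{enumerate}
\item Measure gains, and their utility, in units of $\lo$, and measure losses,
and their utility, in units of $\hi$. Then $\varphi$ becomes an \emph{odd}
function.

\item Run the ordinary heat equation from this odd function and then restore
the original units. A smooth odd function vanishes at the origin together with
its second derivative, so the abrupt change of units there does no harm. The
result $u$ is twice differentiable, concave for gains and convex for losses.

\item Expand $u$ along the partial sums, under one measure at a time. Its
drift is never positive, and it is zero if the variance is $\lo^2$ in the
domain of gains and $\hi^2$ in the domain of losses. Rectangularity supplies
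measures that nearly obey this rule, and oscillating Brownian motion obeys it
exactly.
\end{enumerate}

Section \ref{s-bandits} describes the bandit problem and the change of units.
Section \ref{s-clt} states the CLT and compares the proof with earlier ones.
The entire proof is in Appendices \ref{a-lemmas} and \ref{a-proof}. The rest
of the appendix derives the rate of convergence and the results for bandits.

\section{Multi-Armed Bandits}\label{s-bandits}

\subsection{Beliefs, utility and optimization}

Fix $\hi\ge\lo>0$. There are finitely many arms and finitely many possible
payoffs, and $X_i$ denotes the payoff at stage $i$. After any history of
actions and payoffs, each arm has conditional mean zero and conditional
variance in $[\lo^2,\hi^2]$, and each endpoint is attained by some
arm.\footnote{CEZ express this requirement through essential extrema over
strategies, whereas we impose it history by history. The distinction concerns
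only the present section. The CLT is proven under their hypotheses on the set
of measures.} A strategy $s$ selects an arm at every history, and so induces a
law $P^s$ for $(X_i)$.

Let $c\in\R$ be the reference point and put $\theta=\lo/\hi$. Given a concave
function $\varphi_1$ on $\R_+$ with $\varphi_1(0)=0$, the utility index of CEZ
is
\begin{equation}\label{phi}
\varphi(x)=
\begin{cases}
\varphi_1(x-c), & x\ge c,\\
-\theta^{-1}\varphi_1(-\theta(x-c)), & x<c.
\end{cases}
\end{equation}
The problem with horizon $n$ is
\[
V_n=\sup_s U_n(s),\qquad
U_n(s)=E_{P^s}\big[\varphi\big(\Sigma_1^nX_i/\sqrt n\big)\big].
\]

To change units, define
\begin{equation}\label{sigmapsi}
\sigma(x)=\lo I_{[c,\infty)}(x)+\hi I_{(-\infty,c)}(x),\qquad
\psi(z)=\operatorname{sgn}(z)\,\frac{\varphi_1(\lo|z|)}{\lo}.
\end{equation}
Then $\psi$ is odd, and the two lines of (\ref{phi}) become one:
\begin{equation}\label{key}
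\varphi(x)=\sigma(x)\,\psi\Big(\frac{x-c}{\sigma(x)}\Big).
\end{equation}

\subsection{Results}

Let $(B_t)$ be a standard Brownian motion under a measure $P^*$, and put
\begin{equation}\label{V}
V=\sigma(0)\,E_{P^*}\Big[\psi\Big(B_1-\frac{c}{\sigma(0)}\Big)\Big].
\end{equation}

\begin{thm}\label{t-bandit}
Suppose that $\varphi_1\in C_b^3(\R_+)$.\footnote{As is customary, and as in
the proof of Lemma A.1 of CEZ, this includes boundedness of the first and
second derivatives.} Then:\newline
(i) $V_n=V+O(n^{-1/2})$.\newline
(ii) Let $s^n$ select, at each stage $k\le n$, an arm with conditional
variance $\sigma^2(\Sigma_1^{k-1}X_i/\sqrt n)$. Then
$U_n(s^n)=V_n+O(n^{-1/2})$.\newline
(iii) If $\varphi_1$ is strictly concave, then $V-\varphi(0)$ is positive,
zero or negative according as $c$ is.
\end{thm}

Apart from the error bounds, these conclusions are due to CEZ (Theorems 2.2
and 2.4 and the discussion following the latter), who state the optimality of
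$s^n$ for the case of no learning. They obtain an integral equivalent to
(\ref{V}) in their Appendix B, by integrating $\varphi$ against the density of
oscillating Brownian motion. Here the Gaussian expression is the starting
point.

\section{A Central Limit Theorem}\label{s-clt}

\subsection{Preliminaries}

Let $\Omega=\Pi_1^\infty\Omega_i$ be a product of measurable spaces. Let
$\cG_k$ be generated by the first $k$ coordinates, with $\cG_0$ trivial, and
let $\cG$ be generated by all of them. Each $X_k$ is a real
$\cG_k$-measurable random variable. Let $\cP$ be a set of probability measures
on $\cG$ that are equivalent on every $\cG_k$, so that ``a.s.'' is unambiguous
for events in $\cG_k$. Write
\[
v_k^Q=E_Q[X_k^2\mid\cG_{k-1}].
\]
The hypotheses on means and variances are that, for all $k\ge1$,
\begin{gather}
E_Q[X_k\mid\cG_{k-1}]=0\quad\text{for every }Q\in\cP,\label{mean}\\
\operatorname*{ess\,sup}_{Q\in\cP}v_k^Q=\hi^2,\qquad
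\operatorname*{ess\,inf}_{Q\in\cP}v_k^Q=\lo^2.\label{var}
\end{gather}
The Lindeberg condition is
\begin{equation}\label{lind}
\lim_{n\to\infty}\frac1n\sum_{k=1}^n\sup_{Q\in\cP}
E_Q\big[X_k^2I_{\{|X_k|>\epsilon\sqrt n\}}\big]=0
\quad\text{for every }\epsilon>0.
\end{equation}

\subsection{Rectangularity}

This notion is due to Epstein and Schneider (2003). We use the definition in
CEZ, where each $R\in\cP$ comes with regular conditionals
$R(\cdot\mid\cG_k)$. A \emph{$\cP$-kernel} at stage $k$ is a probability
kernel $\lambda$ from histories $\omega^{(k)}=(\omega_1,\dots,\omega_k)$ to
continuations $(\omega_{k+1},\dots)$ such that, at each history,
\[
\lambda(\omega^{(k)},\cdot)=R(\cdot\mid\cG_k)(\omega^{(k)})
\]
for some $R\in\cP$, which may depend on the history. To \emph{paste} $\lambda$
onto $Q$ is to draw the history from $Q$ and then the continuation from
$\lambda$. The set $\cP$ is \emph{rectangular} if pasting any $\cP$-kernel
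onto any $Q\in\cP$ produces a member of $\cP$.

\subsection{The theorem}

The \emph{oscillating Brownian motion} $(W_t^c)$ is the solution of
\begin{equation}\label{sde}
W_t^c=\int_0^t\sigma(W_r^c)\,dB_r,\qquad t\ge0,
\end{equation}
with $\sigma$ as in (\ref{sigmapsi}).\footnote{Equation (\ref{sde}) has a
unique strong solution (Le Gall 1984). This fact is needed only to give
meaning to the statement. The proof applies to any solution.}

\begin{thm}\label{t-clt}
Let $\cP$ be rectangular, with its members equivalent on each $\cG_k$, and let
(\ref{mean})--(\ref{lind}) hold with $\hi\ge\lo>0$. Let $c\in\R$, let
$\varphi_1$ be concave and Lipschitz on $\R_+$ with $\varphi_1(0)=0$, and
define $\varphi$ by (\ref{phi}) and $V$ by (\ref{V}). Then
\begin{equation}\label{clt}
\lim_{n\to\infty}\sup_{Q\in\cP}
E_Q\Big[\varphi\Big(\frac{\Sigma_1^nX_i}{\sqrt n}\Big)\Big]
=V=E_{P^*}[\varphi(W_1^c)].
\end{equation}
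\end{thm}

Theorem 3.3 of CEZ is the equality of the first and last terms in the special
case $\varphi_1\in C_b^3(\R_+)$.

Like CEZ, we use a telescoping sum in the manner of Lindeberg (1922), with the
small shift of time used by Peng (2008). The function along which we telescope
also turns out to be theirs, up to a reversal of time. The savings lie in two
places.

The first is the analysis of that function. CEZ define it through the
diffusion (\ref{sde}) started from an arbitrary point. They import the
transition density of Keilson and Wellner (1978), compute three derivatives of
the resulting integral on each side of $c$, and then combine the Markov
property, It\^o's formula and a maximal inequality to control the increments
in time (their Lemma A.1). With (\ref{key}), the regularity and the time
derivative both come from the chain rule. The diffusion enters only in the
last three lines of the proof, and nothing is needed about its law.

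The second is the treatment of the supremum. CEZ carry it through every term
of the telescoping sum. This requires conditional upper expectations and their
law of iteration, which they take from Chen and Epstein (2022) (see Lemmas 3.1
and A.2 of CEZ). We use ordinary expectations and take the supremum once, at
the end. Rectangularity is applied directly from its definition, and only for
the lower bound.

Other related results deserve mention. In the CLT of Peng (2008) the test
function is general, and the limit is given by the $G$-heat equation
$u_t=\frac12(\hi^2u_{xx}^+-\lo^2u_{xx}^-)$. Rokhlin (2015) and Zhang (2016)
give versions under Lindeberg conditions. These rest on regularity theory or
viscosity solutions for fully nonlinear equations. Guo and Li (2023) give a
probabilistic proof for sequences that are i.i.d.\ in Peng's sense, based on
the functional martingale CLT and the stability of stochastic integrals. For
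such sequences, Song (2026) obtains the rate $(1+\log n)/\sqrt n$ for all
bounded Lipschitz test functions. To reach (\ref{clt}) from any of these
theorems, one must still adapt it to $\cP$ and then evaluate its limit at
$\varphi$. None of them is used below.

Joining two rescaled solutions of the heat equation at an inflection point is
not a new device. Song (2015) does so for trigonometric initial data, and
Peng, Yang and Yao (2018) and Peng and Zhou (2019) do so for a step function.
The last paper also describes the threshold rule in that case. The
substitution $x\mapsto(x-c)/\sigma(x)$ is the familiar link between
oscillating and skew Brownian motion (Lejay and Pigato 2018). Our observation
is that, by (\ref{key}), this device covers the whole class (\ref{phi}) and
leads to a direct proof of the CLT.

\appendix

\section{Appendix: Main Proofs}

Assume the hypotheses of Theorem \ref{t-clt}. Let $L$ be a Lipschitz constant
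for $\varphi_1$, and hence for $\psi$. For a given horizon $n$, write
$\xi_k=X_k/\sqrt n$ and $Z_k=\xi_1+\dots+\xi_k$, with $Z_0=0$.

\subsection{Lemmas}\label{a-lemmas}

For $t\ge0$ define
\begin{equation}\label{u}
w(t,z)=E_{P^*}[\psi(z+B_t)],\qquad
u(t,x)=\sigma(x)\,w\Big(t,\frac{x-c}{\sigma(x)}\Big).
\end{equation}
By (\ref{key}), (\ref{V}) and $E_{P^*}|B_{t+h}-B_t|\le\sqrt h$,
\begin{equation}\label{ends}
u(0,\cdot)=\varphi,\qquad u(1,0)=V,\qquad
|u(t+h,x)-u(t,x)|\le\hi L\sqrt h.
\end{equation}

\begin{lemma}\label{l-u}
Let $h>0$. On $[h,\infty)\times\R$:
\begin{description}
\item[(1)] $u$ is of class $C^{1,2}$, and some constant $K=K(h)$ bounds
$|u_x|$, $|u_{xx}|$, $|u_{tt}|$ and the Lipschitz constant of $u_{xx}$ in $x$.
\item[(2)] $u_t=\frac12\sigma^2(x)u_{xx}$.
\item[(3)] $u_{xx}\le0$ for $x\ge c$, and $u_{xx}\ge0$ for $x\le c$.
\end{description}
\end{lemma}

\noindent\textbf{Proof:} Let $p_t$ be the density of $B_t$. For $t>0$, the
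function $w(t,\cdot)=\psi*p_t$ is smooth and odd, and $w_t=\frac12w_{zz}$. For
each $j\ge1$, $\partial_z^jw=\psi'*p_t^{(j-1)}$ is bounded on $t\ge h$.

On each side of $c$, $u$ equals $a\,w(t,(x-c)/a)$ for a constant
$a\in\{\lo,\hi\}$. There,
\begin{equation}\label{chain}
u_x=w_z,\quad u_{xx}=\frac{w_{zz}}a,\quad u_{xxx}=\frac{w_{zzz}}{a^2},\quad
u_t=\frac a2w_{zz},\quad u_{tt}=\frac a4w_{zzzz}.
\end{equation}
By oddness, $w$ and $w_{zz}$ vanish at $z=0$. So the one-sided values of
$(u,u_x,u_{xx},u_t)$ at $x=c$ are $(0,w_z(t,0),0,0)$, whatever the value of
$a$. The two pieces therefore join to form a $C^{1,2}$ function, and
(\ref{chain}) gives (1) and (2).

For (3), note that $\psi'(z)=\varphi_1'(\lo|z|)$, defined almost everywhere,
is a nonincreasing function of $|z|$. Since $|z+y|\ge|z-y|$ when $y,z\ge0$,
\begin{equation}\label{sign}
w_{zz}(t,z)=\frac1t\int_0^\infty
\big[\psi'(z+y)-\psi'(z-y)\big]\,y\,p_t(y)\,dy\le0\quad\text{for }z\ge0.
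\end{equation}
Oddness gives the opposite sign for $z\le0$.\hfill$\blacksquare$

\medskip

The next lemma is a standard selection argument. Put
\[
D_n(Q)=\frac1n\sum_{k=1}^nE_Q\big|v_k^Q-\sigma^2(Z_{k-1})\big|.
\]

\begin{lemma}\label{l-paste}
For every $n$, $\inf_{Q\in\cP}D_n(Q)=0$.
\end{lemma}

\noindent\textbf{Proof:} Fix $\epsilon>0$. By induction on $k\le n$, we find
$Q\in\cP$ such that $|v_i^Q-\sigma^2(Z_{i-1})|\le\epsilon$ a.s.\ for all
$i\le k$. For $k=1$ this follows from (\ref{var}), because $\cG_0$ is trivial.

Suppose that $Q$ serves for $k-1$. Essential extrema are attained along
countable subfamilies, so there are $R_1,R_2,\ldots\in\cP$ with
$\sup_jv_k^{R_j}=\hi^2$ and $\inf_jv_k^{R_j}=\lo^2$ a.s. Let $J$ be the first
$j$ with $|v_k^{R_j}-\sigma^2(Z_{k-1})|\le\epsilon$, and let $J=1$ on the null
set where there is none. Then $J$ is $\cG_{k-1}$-measurable, so
$\sum_jI_{\{J=j\}}R_j(\cdot\mid\cG_{k-1})$ is a $\cP$-kernel. Paste it onto
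$Q$. The new measure lies in $\cP$, has the same first $k-1$ conditional
variances as $Q$, and has $k$th conditional variance $v_k^{R_j}$ a.s.\ on
$\{J=j\}$. Hence it serves for $k$.\hfill$\blacksquare$

\subsection{Proof of the CLT (Theorem \ref{t-clt})}\label{a-proof}

\noindent Step 1: Expand under a single measure. Fix $h>0$ and $Q\in\cP$, and
put $t_k=1+h-k/n$. Apply Taylor's formula at $(t_k,Z_{k-1})$, in $x$ to the
first term on the left below and in $t$ to the second. By Lemma \ref{l-u}(1)
and (2),
\begin{equation}\label{taylor}
u(t_k,Z_k)-u(t_{k-1},Z_{k-1})
=u_x\,\xi_k+\frac{u_{xx}}{2n}\big(X_k^2-\sigma^2(Z_{k-1})\big)+r_k,
\end{equation}
where the derivatives are evaluated at $(t_k,Z_{k-1})$ and
\[
|r_k|\le K\big(\min\{\xi_k^2,|\xi_k|^3\}+n^{-2}\big).
\]
Given $\cG_{k-1}$, the first term on the right of (\ref{taylor}) has mean zero
and the second has mean
\[
\frac{u_{xx}}{2n}\big(v_k^Q-\sigma^2(Z_{k-1})\big).
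\]
This is nonpositive, by Lemma \ref{l-u}(3) and $\lo^2\le v_k^Q\le\hi^2$, and
its absolute value is at most $\frac Kn|v_k^Q-\sigma^2(Z_{k-1})|$. Summed over
$k\le n$, the left side of (\ref{taylor}) is $u(h,Z_n)-u(1+h,0)$, which by
(\ref{ends}) is within $2\hi L\sqrt h$ of $\varphi(Z_n)-V$. Taking
expectations gives
\begin{equation}\label{sandwich}
-KD_n(Q)-e_n\le E_Q[\varphi(Z_n)]-V\le e_n,
\end{equation}
where $e_n=2\hi L\sqrt h+\sup_{R\in\cP}\sum_{k=1}^nE_R|r_k|$.

\medskip

\noindent Step 2: Take the supremum. By (\ref{sandwich}) and Lemma
\ref{l-paste},
\begin{equation}\label{supbound}
\Big|\sup_{Q\in\cP}E_Q[\varphi(Z_n)]-V\Big|\le e_n.
\end{equation}
For any $\epsilon>0$,
$\min\{\xi^2,|\xi|^3\}\le\epsilon\xi^2+\xi^2I_{\{|\xi|>\epsilon\}}$. So
(\ref{var}) and (\ref{lind}) give
$\limsup_ne_n\le2\hi L\sqrt h+K\hi^2\epsilon$. Let $\epsilon\to0$ and then
$h\to0$ to obtain the first equality in (\ref{clt}).

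\medskip

\noindent Step 3: Identify the limit. By It\^o's formula and Lemma
\ref{l-u}(2), $u(1+h-t,W_t^c)$ has no drift on $[0,1]$. It is a martingale
because $\sigma u_x$ is bounded. Thus $E_{P^*}[u(h,W_1^c)]=u(1+h,0)$, and
letting $h\to0$ gives $E_{P^*}[\varphi(W_1^c)]=V$ by
(\ref{ends}).\hfill$\blacksquare$

\subsection{A corollary}

Letting $h$ depend on $n$ gives a rate of convergence. The extra condition on
$\varphi_1$ below holds for every index considered by CEZ.

\begin{corol}\label{c-rate}
Suppose also that $\varphi_1$ has a Lipschitz derivative and that
$\sup_k\sup_{Q\in\cP}E_Q|X_k|^3<\infty$. Then
\[
\sup_{Q\in\cP}E_Q[\varphi(Z_n)]=V+O(n^{-1/2}).
\]
\end{corol}

\noindent\textbf{Proof:} Let $C$ denote constants that do not depend on $n$,
$t$ or $Q$. Now $\psi'$ is Lipschitz, so $\partial_z^jw=\psi''*p_t^{(j-2)}$
gives $|w_{zzz}|\le Ct^{-1/2}$ and $|w_{zzzz}|\le Ct^{-1}$. By (\ref{chain}),
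the remainder in (\ref{taylor}) satisfies
$|r_k|\le C(t_k^{-1/2}|\xi_k|^3+t_k^{-1}n^{-2})$. Take $h=1/n$, so that
$t_1,\dots,t_n$ are the numbers $j/n$, $1\le j\le n$. Then
\begin{equation}\label{rate}
e_n\le\frac{2\hi L}{\sqrt n}+\frac Cn\sum_{j=1}^n\big(j^{-1/2}+j^{-1}\big)
=O(n^{-1/2}),
\end{equation}
and (\ref{supbound}) applies.\hfill$\blacksquare$

\section{Appendix: Proofs for bandits}

\noindent\textbf{Proof of Theorem \ref{t-bandit}:} Let $\cP$ be the set of all
the measures $P^s$. Step 1 above uses only (\ref{mean}) and the bounds
$\lo^2\le v_k^Q\le\hi^2$, so (\ref{sandwich}) holds. Payoffs are bounded, so
(\ref{rate}) holds as well. By the definition of $s^n$, $D_n(P^{s^n})=0$.
Therefore
\[
V-e_n\le U_n(s^n)\le V_n\le V+e_n,
\]
which proves (i) and (ii).

For (iii), (\ref{ends}) and (\ref{chain}) give
\[
V-\varphi(0)=u(1,0)-u(0,0)
=\frac{\sigma(0)}2\int_0^1w_{zz}\Big(t,-\frac c{\sigma(0)}\Big)\,dt.
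\]
If $\varphi_1$ is strictly concave, the inequality in (\ref{sign}) is strict
for $z>0$. Since $w_{zz}$ is odd in $z$, the integrand has the sign of
$c$.\hfill$\blacksquare$

\end{document}
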